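\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{ytableau}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\SYT}{SYT}

\title{Off the hook: a converse of the hook-length formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hook-length formula holds for straight shapes, shifted shapes and rooted trees, and more generally for Proctor's $d$-complete posets, where it also has skew and weighted versions. We prove that this list is complete in the following sense. Suppose that hooks can be assigned to the cells of a poset so that, in every finite order ideal, hook lengths decrease along the order and Stanley's product formula for reverse plane partitions holds. Then the poset is $d$-complete.\\
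We also prove a converse of the weighted hook-length formula, in which nothing is assumed about hooks.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Frame, Robinson and Thrall \cite{FRT} showed that the number of standard Young tableaux of shape $\lambda$ is
\begin{equation} \label{hlf}
f^\lambda = \frac{|\lambda|!}{\prod_{u \in \lambda} h(u)}.
\end{equation}
With suitable hooks, the same expression counts standard tableaux of shifted shape \cite{Thr} and increasing labelings of a rooted tree \cite{Knu}. In all three cases, \eqref{hlf} is the limit as $q \to 1$ of a formula for reverse plane partitions $\pi$ of shape $\lambda$, see \cite{Sta1,Sta2,Gan,Sag}:
\begin{equation} \label{qhlf}
\sum_\pi q^{|\pi|} = \prod_{u \in \lambda} \frac 1{1-q^{h(u)}}.
\end{equation}

\medskip

Proctor \cite{Pro1,Pro2} placed the three families in a larger class, the \emph{$d$-complete posets}. They are defined by three local axioms, and they are all built from fifteen families of irreducible ones. Peterson and Proctor \cite{Pro4} proved \eqref{qhlf} for this class; other proofs can be found in \cite{KY,NO,NVW}. Nakada \cite{Nak} proved a weighted version of \eqref{hlf}. More recently, Naruse \cite{Nar} found a hook-length formula for skew shapes, and Morales, Pak and Panova \cite{MPP} gave $q$-analogues. Konvalinka \cite{Kon1,Kon2} proved Naruse's formula bijectively for straight and shifted shapes, and derived a weighted form of it. Naruse and Okada \cite{NO} obtained the skew formula for all $d$-complete posets.

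\medskip

All of these results say that certain posets have a hook-length formula. This paper asks whether there are others. If we only require that one generating function be a product, the answer is yes: Ishikawa and Tagawa \cite{IT} found infinite families of such posets, and Example \ref{exfixed} gives a small one. But the classical formulas say more. Each of them concerns \emph{all} the shapes inside one poset (the quadrant, the octant, a tree). Each cell has a fixed hook, and its hook length in a shape is the number of cells of the hook that lie in the shape. We take this as the definition.

\medskip

Let $P$ be a poset in which every element has finitely many elements below it. We call the elements \emph{cells} and the finite order ideals \emph{shapes}.

\begin{definition} \label{system}
A \emph{hook system} on $P$ is a family of sets $H(u)$, $u \in P$, with $u \in H(u) \subseteq \{v \colon v \geq u\}$, such that the numbers $h_\lambda(u) = |H(u) \cap \lambda|$ have the following properties for every shape $\lambda$:
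\begin{itemize}
 \item[(H1)] $h_\lambda(u) > h_\lambda(v)$ for all cells $u < v$ of $\lambda$;
 \item[(H2)] formula \eqref{qhlf} holds with $h = h_\lambda$.
\end{itemize}
\end{definition}

For Young diagrams, (H1) says that hook lengths decrease along rows and columns. Our main result is the following.

\begin{theorem} \label{main}
A poset has a hook system if and only if it is $d$-complete.
\end{theorem}

The new part is ``only if''. Together with the results above, it has the following consequences:
\begin{itemize}
 \item Proctor's classification is also the classification of all posets with a hook system;
 \item if a poset has a hook system, then the Naruse--Okada formula holds for all its \emph{skew} shapes;
 \item the Dynkin diagram and the Weyl group element behind a $d$-complete poset are forced by identities that mention neither of them.
\end{itemize}

\medskip

Our second result is about the weighted formula. Given a coloring $c$ of $P$ and a variable $z_i$ for each color $i$, write
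$$F_\lambda = \sum_{T \in \SYT(\lambda)} \prod_{k=1}^{n} \frac 1{z_{c(T^{-1}(k))} + z_{c(T^{-1}(k+1))} + \cdots + z_{c(T^{-1}(n))}}, \qquad n = |\lambda|.$$
We call $c$ \emph{proper} if it satisfies two of Proctor's coloring axioms:
\begin{itemize}
 \item[(C1)] incomparable cells have different colors;
 \item[(C2)] if an interval $[u,v]$ is a chain, then its cells have different colors.
\end{itemize}
The standard example is the coloring of the quadrant by contents. The weighted hook-length formula says that $1/F_\lambda$ is then a product of linear forms, the weighted hook lengths.

\begin{theorem} \label{weighted}
Let $c$ be a proper coloring of $P$. Then $1/F_\lambda$ is a polynomial for every shape $\lambda$ if and only if $P$ is $d$-complete and the top and the bottom of every diamond have the same color.
\end{theorem}

Here diamonds are Proctor's double-tailed diamonds, see Section \ref{def}. Since $F_\lambda$ is the leading term of the multivariate generating function for reverse plane partitions, Theorem \ref{weighted} is also a converse of the multivariate Peterson--Proctor formula.

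\medskip

The closest earlier results that we know of are the following. Bj\"orner and Wachs \cite{BW} study $q$-hook formulas in which the hook of a cell consists of all the cells above it; this is the setting of forests. F\'eray and Reiner \cite{FR} determine when the ring of $P$-partitions is a complete intersection, which gives product formulas with a separate variable for every cell. Proctor \cite{Pro3} states a partial converse of his theorem that $d$-complete posets have the jeu de taquin property. None of these shows that a hook-length formula implies $d$-completeness.

\medskip

The hypotheses are close to the best possible. Theorem \ref{main} becomes false if hook lengths do not have to come from fixed hooks, or if \eqref{qhlf} is weakened to \eqref{hlf}. Theorem \ref{weighted} becomes false if either (C1) or (C2) is dropped. We do not know whether (H1) can be dropped, and we do not classify the individual posets whose generating function is a product.

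\medskip

Section \ref{def} contains definitions and the known facts that we use. In Section \ref{obstructions}, we show that a smallest shape that is not $d$-complete has one of three forms. Each form is then ruled out by a single coefficient of a power series; this is done in Section \ref{proofmain}, and it proves Theorem \ref{main}. Theorem \ref{weighted} is proved in Section \ref{secweighted}. Section \ref{proofs} contains the examples and the proofs of the technical statements from Section \ref{obstructions}.

\section{Basic definitions and notation} \label{def}

For a cell $u$, write $\id u = \{v \colon v \leq u\}$. A \emph{corner} of a shape $\lambda$ is a maximal cell, and a \emph{filter} of $\lambda$ is a subset of the form $\lambda \setminus \mu$ for a shape $\mu \subseteq \lambda$. We write $\lambda_{\geq u}$ for the filter $\{v \in \lambda \colon v \geq u\}$, and $\lambda + v$, $\lambda - v$ for adding and removing one cell. The \emph{depth} $d_\lambda(u)$ is the largest number of cells in a chain of $\lambda_{\geq u}$. Corners have depth $1$.

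\medskip

Let $Q$ be a finite poset. A \emph{standard tableau} of shape $Q$ is an order-preserving bijection $Q \to \{1,\ldots,|Q|\}$. A \emph{reverse plane partition} is an order-preserving map $\pi \colon Q \to \Z_{\geq 0}$, and $|\pi|$ is the sum of its values. We write
$$G_Q = \sum_\pi q^{|\pi|}.$$
A power series with integer coefficients and constant term $1$ can be written as $\prod_k (1-q^k)^{-m_k}$, $m_k \in \Z$, in exactly one way. So if \eqref{qhlf} holds, then $G_\lambda$ determines the multiset of hook lengths.

\medskip

A \emph{diamond} of order $r \geq 1$ is an interval $[b_r,t_r]$ that consists of $2r+2$ cells
$$b_r < \cdots < b_1 < x,\,y < t_1 < \cdots < t_r,$$
with $x$ and $y$ incomparable. We call $b_r$ its \emph{bottom}, $t_r$ its \emph{top}, and $x,y$ its \emph{sides}. An \emph{open diamond} is a convex subset isomorphic to a diamond with its bottom removed. For instance, an open diamond of order $1$ is a cell together with two cells that it covers. The poset $P$ is \emph{$d$-complete} if:
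\begin{itemize}
 \item[(D1)] every open diamond is obtained from a diamond by removing the bottom;
 \item[(D2)] every cell that covers the bottom of a diamond lies in that diamond;
 \item[(D3)] no two open diamonds differ only in their tops.
\end{itemize}
This is the definition from \cite{PS} and \cite[Section 2]{NO}, turned upside down so that shapes are order ideals. A poset is $d$-complete if and only if all its shapes are.

\medskip

The \emph{standard hook lengths} of a $d$-complete shape $\lambda$ are defined recursively. If $u$ is the bottom of a diamond in $\lambda$ with sides $x,y$ and top $t$, then
\begin{equation} \label{rec}
h^0_\lambda(u) = h^0_\lambda(x) + h^0_\lambda(y) - h^0_\lambda(t).
\end{equation}
Otherwise $h^0_\lambda(u) = |\lambda_{\geq u}|$. For shifted shapes, these are the hook lengths of type D in \cite{Kon2}. The following shows the standard hook lengths (left) and the depths (right) for the shifted shape $432$:

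\medskip

\begin{center}
\ytableausetup{boxsize=1.25em}
\begin{ytableau} 7 & 6 & 4 & 3 \\ \none & 5 & 3 & 2 \\ \none & \none & 2 & 1 \end{ytableau}
\qquad\qquad
\begin{ytableau} 6 & 5 & 4 & 3 \\ \none & 4 & 3 & 2 \\ \none & \none & 2 & 1 \end{ytableau}
\end{center}

\medskip

We use the following results of Proctor \cite{Pro1,Pro2}, Stembridge \cite[Section 3]{Ste}, and Peterson and Proctor \cite{Pro4}; see also \cite[Sections 1 and 2]{NO}.

\begin{theorem} \label{known}
Let $\lambda$ be a finite $d$-complete poset. Then \eqref{qhlf} holds with $h = h^0_\lambda$. Furthermore, $\lambda$ has a proper coloring $c^0$ by the vertices of a forest $\Gamma$ with the following properties.
\begin{itemize}
 \item[(a)] If $v$ covers $u$, their colors are adjacent. Cells with equal or adjacent colors are comparable.
 \item[(b)] An interval $[u,v]$ is a diamond if and only if $u < v$ are consecutive cells of one color.
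 \item[(c)] Suppose that $\lambda$ is connected; then it has a least cell. Take the Kac--Moody root system with Dynkin diagram $\Gamma$, simple roots $\alpha_i$ and simple reflections $s_i$, and let $\Lambda$ be the fundamental weight of the color of the least cell. If $u_1,\ldots,u_m$ is a linear extension of a shape $\mu \subseteq \lambda$, with colors $i_1,\ldots,i_m$, then $w_\mu = s_{i_m} \cdots s_{i_1}$ depends only on $\mu$. It is fully commutative, its reduced words are precisely the words obtained in this way, and
 $$w_\mu \Lambda = \Lambda - \alpha_{i_1} - \cdots - \alpha_{i_m}.$$
 The number $h^0_\mu(u_k)$ is the height of the root $\beta_\mu(u_k) = s_{i_m} \cdots s_{i_{k+1}} \alpha_{i_k}$.
\end{itemize}
\end{theorem}

We normalize the invariant form by $(\alpha_i,\alpha_i) = 2$. By \cite[Proposition 11.4]{Kac},
\begin{equation} \label{pos}
(\xi - \xi',\xi - \xi') > 0 \quad \mbox{for distinct weights $\xi,\xi'$ in the Weyl group orbit of $\Lambda$.}
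\end{equation}

The next lemma collects three standard consequences.

\begin{lemma} \label{basic}
Let $\lambda$ be a $d$-complete shape.
\begin{itemize}
 \item[(a)] A cell is the top of at most one diamond. If it is the top of one, then it covers only cells of that diamond.
 \item[(b)] If $\lambda$ has a greatest cell $t$ and is not a chain, then $t$ is the top of a diamond. If this diamond has order $r$, then each of $t_2,\ldots,t_r$ covers only one cell, and $t_1$ covers only the two sides.
 \item[(c)] If $\lambda$ has a greatest cell and $v$ covers $u$, then $d_\lambda(u) = d_\lambda(v)+1$.
\end{itemize}
\end{lemma}
\begin{proof}
The bottom $b$ of a diamond with top $t$ is the previous cell of color $c^0(t)$. A cell covered by $t$ has an adjacent color, so it is comparable with $b$, and hence it lies in $[b,t]$. This proves (a).

For (b), go down from $t$ until you reach a cell $t_1$ that covers at least two cells. By (D1), it is the top of a diamond of order $1$. Adding $t_2$ gives an open diamond of order $2$, which (D1) completes, and so on.

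By (D1), two cells that are covered by a common cell also cover a common cell. By induction, all maximal chains of $\id u$ have the same length for every $u$, and (c) follows.
\end{proof}

\section{Three obstructions} \label{obstructions}

The first three statements of this section are about $d$-complete posets only, and we prove them in Section \ref{proofs}. The first one is the ``if'' part of Theorem \ref{main}, and is essentially known.

\begin{prop} \label{forward}
The standard hook lengths of a $d$-complete poset come from a hook system.
\end{prop}

The second one locates the first cell at which the standard hook length can differ from the depth. In the shape $432$ above, we have $r = 1$, and this is the first cell of row $2$.

\begin{lemma} \label{depth}
Let $\lambda$ be a $d$-complete shape whose greatest cell $t$ is the top of a diamond $[b,t]$ of order $r$.
\begin{itemize}
 \item[(a)] If $d_\lambda(u) \leq 2r+1$, then $h^0_\lambda(u) = d_\lambda(u)$.
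 \item[(b)] If $d_\lambda(u) = 2r+2$ and $h^0_\lambda(u) \neq d_\lambda(u)$, then $b$ is the only cell of $\lambda$ that covers $u$.
\end{itemize}
\end{lemma}

The third one describes the smallest counterexamples to the three axioms.

\begin{lemma} \label{minimal}
Suppose that a shape $\lambda$ is not $d$-complete, but all shapes properly contained in it are. Then one of the following holds.
\begin{itemize}
 \item[(I)] The shape $\lambda$ has a greatest cell $t$ and is not a chain. No diamond with top $t$ contains all the cells covered by $t$.
 \item[(II)] The shape $\lambda$ has exactly two corners $t$ and $v$. There is a diamond $[b,t]$ such that $v$ covers $b$ and $\id t \cap \id v = \id b$.
 \item[(III)] The shape $\lambda$ has exactly two corners $t$ and $t'$, and both lie above all the other cells. They are the tops of two diamonds with the same bottom.
\end{itemize}
\end{lemma}

We also need the first terms of a generating function. For a finite poset $Q$, put
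$$E_Q(\tau) = \sum_\pi q^{|\pi|} \tau^{\max \pi},$$
so that $G_Q = E_Q(1)$. The following observation is standard in the theory of $P$-partitions; compare \cite{Sta2,FR}.

\begin{lemma} \label{expansion}
Suppose that $Q$ is not a chain. Let $\ell$ be the minimum of $|A| + |B|$ over all pairs $\{A,B\}$ of filters of $Q$, neither of which contains the other, and let $\kappa$ be the number of pairs that attain it. Then
$$E_Q(\tau) = \left(1 - \kappa \tau^2 q^\ell + O(q^{\ell+1})\right) \prod_{A} \frac 1{1-\tau q^{|A|}},$$
where the product is over all non-empty filters. In particular, if $G_Q = \prod_k (1-q^k)^{-m_k}$ and $Q$ has $a_k$ filters of size $k$, then $m_k = a_k$ for $k < \ell$, and $m_\ell = a_\ell - \kappa$.
\end{lemma}
\begin{proof}
The filters $\{u \colon \pi(u) \geq j\}$, $1 \leq j \leq \max \pi$, identify reverse plane partitions with those multisets of non-empty filters that are totally ordered by inclusion. The product enumerates all multisets of non-empty filters. Among the multisets that are not totally ordered, the ones of smallest total size are the $\kappa$ pairs.
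\end{proof}

\section{The proof of the main theorem} \label{proofmain}

Suppose that $P$ has a hook system but is not $d$-complete. Choose a smallest shape $\lambda$ that is not $d$-complete. We will rule out the three cases of Lemma \ref{minimal}.

\medskip

For a shape $\nu$, let $n_k(\nu)$ be the number of cells with $h_\nu(u) \leq k$. It depends only on $G_\nu$. If $\nu$ is $d$-complete, it is therefore also the number of cells with $h^0_\nu(u) \leq k$; we do not assume that $h_\nu$ and $h^0_\nu$ agree cell by cell. By (H1), we have $h_\nu(u) \geq d_\nu(u)$, and hence
\begin{equation} \label{count}
n_k(\nu) \leq \#\{u \in \nu \colon d_\nu(u) \leq k\}.
\end{equation}

\subsection*{Case (I): there are too many short hooks}

Write $\mu = \lambda - t$. This shape is $d$-complete.

\medskip

Assume first that $t$ covers $m \geq 2$ cells. These are the cells of $\lambda$ of depth $2$. Among the cells of depth $3$, let $\sigma$ be the number of those covered by one cell, and $\rho$ the number of those covered by at least two. Every non-empty filter of $\lambda$ contains $t$, so $\ell = 4$ in Lemma \ref{expansion}. The numbers of filters of sizes $1$, $2$, $3$ are $1$, $m$ and $\binom m2 + \sigma$. So \eqref{count} for $k = 3$ reads
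$$1 + m + \binom m2 + \sigma \leq 1 + m + \sigma + \rho.$$

The cells of depths $2$ and $3$ have distinct colors in the coloring $c^0$ of $\mu$, because any two of them are incomparable or form a cover. So the cover relations among them form a subgraph of the forest $\Gamma$. The $m$ cells of depth $2$ and the $\rho$ cells above span at least $2\rho$ edges, which gives $2\rho \leq m + \rho - 1$. Therefore
$$\binom m2 \leq \rho \leq m-1.$$
It follows that $m = 2$ and $\rho = 1$. So some cell $b$ is covered by exactly the two cells that $t$ covers. Then $[b,t]$ is a diamond that contains both of them, contrary to (I).

\medskip

Now assume that $t$ covers one cell $t'$. Then $t'$ is the greatest cell of $\mu$, and $\mu$ is not a chain. By Lemma \ref{basic}(b), there is a diamond $[b,t']$, say of order $r$. The shape $\mu$ has one filter of each of the sizes $1,\ldots,r$, and each of them is contained in all larger filters. It has two filters of size $r+1$. So in Lemma \ref{expansion}, we have $\ell = 2r+2$ and $\kappa = 1$ for $\mu$. In the same way, we have $\ell = 2r+4$ for $\lambda$.

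\medskip

Let $a$ be the number of non-empty filters of $\mu$ of size at most $2r+2$. The non-empty filters of $\lambda$ are obtained by adding $t$ to the filters of $\mu$, the empty one included. Hence
$$n_{2r+2}(\mu) = a - 1, \qquad n_{2r+3}(\lambda) = a+1.$$
By \eqref{count}, at least $a+1$ cells of $\lambda$ have depth at most $2r+3$. So at least $a$ cells of $\mu$ have $d_\mu(u) \leq 2r+2$, while only $a-1$ cells have $h^0_\mu(u) \leq 2r+2$. Thus there is a cell $u$ with
$$d_\mu(u) \leq 2r+2 < h^0_\mu(u).$$
By Lemma \ref{depth}, the only cell that covers $u$ is $b$. Then $[u,t]$ is a diamond of order $r+1$, again contrary to (I).

\subsection*{Case (II): one hook is too long}

Let $r$ be the order of $[b,t]$. The shape $\id t$ is $d$-complete. By Lemma \ref{depth}(a), equality holds in \eqref{count} for $\nu = \id t$ and $k = 2r+1$. So every cell of depth at most $2r+1$ has hook length at most $2r+1$. In particular,
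\begin{equation} \label{short}
h_{\id t}(b) \leq 2r+1.
\end{equation}
We will show that $H(b)$ contains all $2r+2$ cells of the diamond, which contradicts \eqref{short}.

\medskip

Grow $\id b$ into $\id t$ one cell at a time. Consider a step $\mu \to \mu + w$ with $w > b$, and assume by induction that $\mu_{\geq b} \subseteq H(b)$. Put $k = |\mu_{\geq b}|$ and $\nu = \mu \cup (\id v - v)$. Since $v$ covers $b$, we have $\nu_{\geq b} = \mu_{\geq b}$, and so $h_\nu(b) = k$. We compute
$$\Xi = \frac{G_{\nu+v+w}\, G_\nu}{G_{\nu+v}\, G_{\nu+w}}$$
in two ways.

\medskip

Let $\eta$ be one of these four shapes. Separating the reverse plane partitions with $\pi(b) = 0$ from the others, we get
$$G_\eta = G_{\eta \setminus \id b} \cdot \left(1 + q^{j} + O(q^{j+1})\right), \qquad j = |\eta_{\geq b}|.$$
Because $\id t \cap \id v = \id b$, no cell of $\id t \setminus \id b$ is comparable with a cell of $\id v \setminus \id b$. So $G_{\eta \setminus \id b}$ is the product of the generating functions of the two parts, and these factors cancel in $\Xi$. The values of $j$ are $k+2$ and $k$ in the numerator, and $k+1$ twice in the denominator. Therefore
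$$\Xi = 1 + q^k + O(q^{k+1}).$$

On the other hand, (H2) gives
$$\Xi = \prod_u \frac{(1-q^{h_\nu(u)+1})^2}{(1-q^{h_\nu(u)})(1-q^{h_\nu(u)+2})},$$
where the product is over the cells $u$ whose hook contains both $v$ and $w$. The factor that belongs to $u$ is $1 + q^{h_\nu(u)}$ plus higher terms. So one of these cells has $h_\nu(u) = k$. It lies below $v$ and $w$, and therefore $u \leq b$. As $h_\nu(b) = k$, property (H1) forces $u = b$. Thus $w \in H(b)$, which completes the induction.

\subsection*{Case (III): a negative number of cells}

Put $\mu = \lambda - t - t'$. It contains the sides of a diamond, so it is not a chain. Summing over the values at $t$ and $t'$, we find
$$G_\mu = E_\mu(1), \qquad G_{\mu+t} = G_{\mu+t'} = \frac{E_\mu(q)}{1-q}, \qquad G_\lambda = \frac{E_\mu(q^2)}{(1-q)^2}.$$
Write
$$E_\mu(\tau) = \prod_{j,k \geq 1} (1-\tau^j q^k)^{-e_{jk}}, \qquad e_{jk} \in \Z.$$
By Lemma \ref{expansion}, we have $e_{2\ell} = -\kappa < 0$, and all other $e_{jk}$ with $j \geq 2$ and $k \leq \ell$ are zero.

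\medskip

For a shape $\eta \supseteq \mu$, let $S_\eta = \sum_{u \in \mu} q^{h_\eta(u)}$. The corners $t$ and $t'$ have hook length $1$, so (H2) gives
$$S_\mu = \sum_{j,k} e_{jk}\, q^k, \qquad S_{\mu+t} = S_{\mu+t'} = \sum_{j,k} e_{jk}\, q^{k+j}, \qquad S_\lambda = \sum_{j,k} e_{jk}\, q^{k+2j}.$$
Consequently,
\begin{equation} \label{negative}
q^2 S_\mu - q S_{\mu+t} - q S_{\mu+t'} + S_\lambda = \sum_{j,k} e_{jk}\, q^k (q-q^j)^2 = -\kappa q^{\ell+2} + O(q^{\ell+3}).
\end{equation}

Now evaluate the left-hand side cell by cell. Let $\varepsilon$ be $1$ if $t \in H(u)$ and $0$ otherwise, and define $\varepsilon'$ in the same way for $t'$. The cell $u$ contributes $q^{h_\mu(u)}(q-q^\varepsilon)(q-q^{\varepsilon'})$. So the left-hand side equals
$$(1-q)^2 \sum_u q^{h_\mu(u)},$$
summed over the cells of $\mu$ whose hook contains neither $t$ nor $t'$. This is either zero or has a positive lowest coefficient, which contradicts \eqref{negative}.

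\medskip

All three cases are impossible. Together with Proposition \ref{forward}, this proves Theorem \ref{main}. \qed

\section{A converse of the weighted formula} \label{secweighted}

We now prove Theorem \ref{weighted}. Suppose that $P$ is $d$-complete and that the two ends of every diamond have the same color. By Theorem \ref{known}(b), on each shape $c$ is obtained from $c^0$ by identifying colors. So $1/F_\lambda$ is a specialization of the product of weighted hook lengths in \cite{Nak} and \cite[Corollary 5.4]{NO}.

\medskip

For the rest of the section, assume that $c$ is proper and that $1/F_\lambda$ is a polynomial for every shape. The definition of $F$ makes sense for any finite colored poset, and in particular for a filter.

\begin{lemma} \label{forget}
Let $\lambda$ be a shape, $J$ a set of colors, and $K$ the largest filter of $\lambda$ all of whose colors are in $J$. Then $1/F_K$ is a polynomial.
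\end{lemma}
\begin{proof}
Put $z_i = s$ for all $i \notin J$, and let $s \to \infty$. A factor in the term of a tableau $T$ is free of $s$ exactly when the filter $T^{-1}(\{k,\ldots,n\})$ is contained in $K$. So the dominant terms are those in which $K$ holds the $|K|$ largest entries, and they add up to a positive constant times $s^{|K|-n} F_K$. Therefore $1/F_K$ is a constant multiple of the leading coefficient in $s$ of $1/F_\lambda$.
\end{proof}

Call a diamond \emph{balanced} if its top and bottom have the same color.

\begin{lemma} \label{complete}
Let $O$ be an open diamond with top $t$ that is a filter of a shape $\lambda$. Assume that all diamonds whose top is strictly below $t$ are balanced. Then there is a cell $u$ such that $O + u$ is a balanced diamond and a filter of $\lambda$.
\end{lemma}
\begin{proof}
Let $O$ consist of $b_{r-1} < \cdots < b_1 < x,y < t_1 < \cdots < t_r = t$. The colors of $x,y,t_1,\ldots,t_r$ are distinct by (C1) and (C2), and $c(b_j) = c(t_j)$ for $j < r$. Let $J$ be this set of $r+2$ colors, and let $K \supseteq O$ be as in Lemma \ref{forget}.

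\medskip

Put $\omega = z_{c(t_1)} + \cdots + z_{c(t_r)}$. Adding the terms of the two standard tableaux of $O$, we see that $F_O$ is the linear form $2\omega + z_{c(x)} + z_{c(y)}$ divided by a product of linear forms. In each of the latter, $z_{c(t)}$ has coefficient $1$ and $z_{c(x)}$ has coefficient $0$ or $1$. So the numerator does not cancel, and $K \neq O$.

\medskip

Choose a maximal cell $u$ of $K \setminus O$. All cells of $\lambda$ that cover it lie in $O$. There is at least one such cell: otherwise $u$ would be incomparable with all of $O$, and (C1) would give $c(u) \notin J$.

\medskip

Suppose that the only cell covering $u$ is one of $x,y,t_1,\ldots,t_r$. Then $[u,t]$ is a chain, and each of the cells $x,y,t_1,\ldots,t_r$ either lies in this chain or is incomparable with $u$. This again gives $c(u) \notin J$. So $u$ is covered either by $x$ and $y$, or by a single $b_j$. In both cases $[u,t_i]$ is a diamond of order $i$ for some $i \leq r$. If $i < r$, then $c(u) = c(t_i) = c(b_i)$, although $u$ and $b_i$ are incomparable. Hence $i = r$. By (C2), the color of $u$ differs from those of $x,y,b_1,\ldots,b_{r-1}$, and so $c(u) = c(t)$.
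\end{proof}

\begin{proof}[End of the proof of Theorem \ref{weighted}]
We show by induction on $|\lambda|$ that every shape $\lambda$ is $d$-complete and that all its diamonds are balanced. This is clear for chains.

\medskip

Suppose that $\lambda$ has a greatest cell $t$ and is not a chain. If $t$ covers several cells, apply Lemma \ref{complete} to $t$ and any two of them. We get a cell of color $c(t)$ that is covered by exactly these two. Different pairs would give incomparable cells of the same color, so $t$ covers only two cells. If $t$ covers one cell, apply Lemma \ref{complete} to the open diamond formed by $t$ and the diamond at the top of $\lambda - t$. In both cases, $t$ is the top of a balanced diamond that contains all the cells it covers. By Lemma \ref{minimal}, $\lambda$ is $d$-complete. By Lemma \ref{basic}(a), there is no other diamond with top $t$.

\medskip

If $\lambda$ has several corners, then every diamond lies in a smaller shape and is balanced. Case (III) of Lemma \ref{minimal} would give $c(t) = c(t')$, contrary to (C1). In case (II), the open diamond $[b,t] - b$ is a filter of $\lambda$. Lemma \ref{complete} completes it to a diamond that is a filter of $\lambda$. By Lemma \ref{basic}(a) for the shape $\id t$, this diamond is $[b,t]$. But $[b,t]$ is not a filter, since $v$ covers $b$. So $\lambda$ is $d$-complete.
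\end{proof}

\section{Examples and proofs} \label{proofs}

\subsection*{The hypotheses are needed}

Write $C_k$ for a chain and $A_k$ for an antichain with $k$ cells. The ordinal sum $Q \oplus Q'$ is obtained by placing all of $Q'$ above all of $Q$.

\begin{example} \label{exfixed}
Take $P = C_3 \oplus A_2 \oplus C_1 \oplus A_2$. It violates (D3), and all smaller shapes are $d$-complete. If a poset $Q$ has $m$ cells, then
$$G_{C_1 \oplus Q} = \frac{G_Q}{1-q^{m+1}}, \qquad G_{A_2 \oplus Q} = \frac{G_Q\,(1-q^{2m+2})}{(1-q^{m+1})^2(1-q^{m+2})}.$$
Applying the second formula to $Q = C_1 \oplus A_2$ produces the numerator $1-q^8$. The last of the three cells added at the bottom cancels it, and
$$G_P = \frac 1{(1-q)^2(1-q^3)(1-q^4)^2(1-q^5)(1-q^6)(1-q^7)}.$$
So every shape of $P$ satisfies \eqref{qhlf}, with hook lengths that decrease along the order. By Theorem \ref{main}, these hook lengths cannot come from fixed hooks.
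\end{example}

\begin{example}
Take $P = C_4 \oplus A_3 \oplus C_1$, with greatest cell $t$. It is not $d$-complete. Give the tree $P - t$ its usual hooks, add $t$ to the hooks of the three cells that it covers, and put $H(t) = \{t\}$. Then (H1) holds, and so does \eqref{hlf} for all shapes. Indeed, the proper shapes are trees, and
$$f^P = 6 = \frac{8!}{1 \cdot 2 \cdot 2 \cdot 2 \cdot 4 \cdot 5 \cdot 6 \cdot 7}.$$
So \eqref{qhlf} cannot be replaced by \eqref{hlf} in Definition \ref{system}.
\end{example}

\begin{example}
Color the poset from the previous example by rank. This satisfies (C2) but not (C1). All standard tableaux of a given shape contribute the same term, so $1/F_\lambda$ is always a polynomial.

\medskipNext take $P = C_5 \oplus Q \oplus C_1$, where $Q$ is the disjoint union of $C_2$ and $C_1$. Give the two cells of $C_2$ color $1$, and all other cells color $2$. This satisfies (C1) but not (C2), and $P$ violates (D1). The proper shapes are trees. Adding three terms, we get
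$$F_{Q \oplus C_1} = \frac{2z_1+7z_2}{2z_2^2\,(2z_1+z_2)(z_1+2z_2)(2z_1+2z_2)}.$$
The five cells of $C_5$ divide this by $2z_1+3z_2,\ldots,2z_1+7z_2$. So $1/F_P$ is a polynomial as well.
\end{example}

\subsection*{Standard hooks}

\begin{proof}[Proof of Proposition \ref{forward}]
We may work inside a connected shape $\lambda$, with the notation of Theorem \ref{known}(c). Put
$$\gamma(u_k) = s_{i_1} \cdots s_{i_{k-1}} \alpha_{i_k}.$$
These roots do not depend on the linear extension. They are precisely the positive roots that $w_\lambda$ makes negative, and each of them satisfies $(\Lambda,\gamma(u)) = 1$.

\medskip

Suppose that $v$ is a corner of a shape $\mu \subseteq \lambda$, with color $i$, and that $u \in \mu - v$. We have $\beta_\mu(u) = s_i \beta_{\mu-v}(u)$, as well as $\beta_{\mu-v}(u) = -w_{\mu-v}\gamma(u)$ and $\alpha_i = w_{\mu-v}\gamma(v)$. Therefore
$$h^0_\mu(u) - h^0_{\mu-v}(u) = (\gamma(u),\gamma(v)).$$
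Call this number $e$. It does not depend on $\mu$. By the recursive definition of $h^0$, it is zero unless $u < v$.

\medskip

The weights $\Lambda - \gamma(u)$ and $\Lambda - \gamma(v)$ are reflections of $\Lambda$, so \eqref{pos} gives $4 - 2e > 0$. If $e < 0$, then $\gamma(v) - e\gamma(u)$ is a positive root that $w_\lambda$ makes negative, and its product with $\Lambda$ is $1 - e > 1$. This is impossible, so $e \in \{0,1\}$. Let $H(u)$ consist of $u$ and the cells $v > u$ with $e = 1$. Then $h^0_\mu(u) = |H(u) \cap \mu|$ for all $\mu$, and (H2) holds by Theorem \ref{known}.

\medskip

For (H1), let $v$ cover $u$ in $\lambda$, with colors $j$ and $i$ respectively. Choose a linear extension in which $u$ and $v$ are consecutive, and write $w_\lambda = g s_j s_i \cdots$. Then
$$\beta_\lambda(u) = g s_j \alpha_i = \beta_\lambda(v) + g\alpha_i.$$
If $g\alpha_i$ were negative, then $g$ would have a reduced word ending in $s_i$, and $w_\lambda$ would have a reduced word containing $s_is_js_i$. This contradicts full commutativity. So $h^0_\lambda(u) > h^0_\lambda(v)$.
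\end{proof}

\begin{proof}[Proof of Lemma \ref{depth}]
For a non-empty filter $A$ of $\lambda$, put $\phi = \sum_{u \in A} \alpha_{c^0(u)}$ and $N(A) = (\phi,\phi)/2$. We claim that
\begin{equation} \label{norm}
1 \leq N(A) \leq \#\{u \in A \colon c^0(u) = c^0(t)\}.
\end{equation}
The weights $\xi = w_\lambda\Lambda$ and $\xi + \phi = w_{\lambda \setminus A}\Lambda$ are distinct and lie in the orbit of $\Lambda$. So the lower bound follows from \eqref{pos}. They have the same norm, so $N(A) = -(\xi,\phi)$. If $(\xi,\alpha_i) < 0$, then $w_\lambda$ has a reduced word starting with $s_i$. In that case $i$ is the color of the only corner $t$, and $(\xi,\alpha_i) = -1$. This gives the upper bound.

\medskip

We now argue by induction on the depth. Let $u \neq t$ have depth at most $2r+2$, so that (a) holds for all cells above $u$. If $u$ is the bottom of a diamond, then $h^0_\lambda(u) = d_\lambda(u)$ by \eqref{rec} and Lemma \ref{basic}(c).

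\medskip

Otherwise, no cell above $u$ has the color of $u$. Put $A = \lambda_{\geq u}$, and let $a$ be the number of cells above $u$ whose color is adjacent to that of $u$. Then $N(A) = N(A-u) + 1 - a$. By \eqref{norm}, $a$ is at most the number of cells above $u$ that have color $c^0(t)$. The two highest cells of that color are $t$ and $b$.

\medskip

If $u$ is not below $b$, this gives $a = 1$. So $u$ is covered by just one cell $u'$, and no cell above $u'$ has the color of $u'$. The same argument applies to $u'$, unless $u' = t$. Continuing in this way, we see that $A$ is a chain, and $h^0_\lambda(u) = |A| = d_\lambda(u)$.

\medskip

If $u < b$, then $d_\lambda(u) = 2r+2$ and $b$ covers $u$, because $d_\lambda(b) = 2r+1$. Now $a \leq 2$, and $b$ and $t$ are two of the cells counted by $a$. So no cell other than $b$ covers $u$.
\end{proof}

\subsection*{The smallest counterexamples}

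\begin{proof}[Proof of Lemma \ref{minimal}]
We go through the three axioms.

\medskip

Suppose that (D1) fails for an open diamond $O$ with top $t$. By minimality, $\lambda = \id t$, and $\lambda$ is not a chain. If (I) does not hold, there is a diamond $[b,t]$ that contains all the cells covered by $t$. So $t$ covers one or two cells.

\medskip

If $t$ covers one cell $t'$, then $O - t$ and $[b,t] - b - t$ are both diamonds with top $t'$ in the $d$-complete shape $\id{t'}$. They coincide by Lemma \ref{basic}(a), so $b$ completes $O$. If $t$ covers two cells $x$ and $y$, then $[b,t] = \{b,x,y,t\}$, so $O$ must have order at least $2$. Say that $O - t$ is a diamond with top $x$. Since $x$ covers $b$, Lemma \ref{basic}(a) gives $b \in O$, and convexity gives $y \in O$. But $t$ covers only one cell of $O$. Both possibilities lead to a contradiction, so (I) holds.

\medskip

Suppose that (D2) fails: $[b,t]$ is a diamond, and $v \notin [b,t]$ covers $b$. Then $v$ is incomparable with $t$, and $\lambda = \id t \cup \id v$ by minimality. To obtain (II), we must show that every cell $u$ below both $t$ and $v$ satisfies $u \leq b$. Choose a cell $t'$ covered by $t$ with $u \leq t'$. By Lemma \ref{basic}(a) for $\id t$, it lies in the diamond.

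\medskip

Use the coloring $c^0$ of the $d$-complete shape $\lambda - t$, and write the diamond as in Section \ref{def}, with $b = b_r$. For $j < r$, the cells $t_j$ and $b_j$ have the same color. By (C2), no cell strictly between $b$ and $t$ therefore has the color of $b$. Furthermore, the color of $t'$ is adjacent to that of $b$, since $t'$ is either $t_{r-1}$ or, for $r = 1$, a side. The color of $v$ is adjacent to that of $b$ too, and it differs from the color of $t'$ by (C1).

\medskip

Saturated chains from $v$ down to $u$ and from $u$ up to $t'$ give a walk in the forest $\Gamma$ between two distinct neighbors of $c^0(b)$. The walk must pass through $c^0(b)$. So there is a cell $b' \geq u$ of color $c^0(b)$ that lies below $v$ or below $t'$. It is comparable with $b$, and we have just seen that it cannot lie strictly above $b$. Hence $u \leq b' \leq b$.

\medskip

Finally, suppose that (D3) fails for two open diamonds with tops $t$ and $t'$. These two cells are incomparable, and $\lambda = \id t \cup \id{t'}$ by minimality. The shapes $\id t$ and $\id{t'}$ are $d$-complete. By (D1) and Lemma \ref{basic}(a), each of $t$ and $t'$ covers only cells of its own open diamond. So they cover the same cells, and the cell that completes one open diamond also completes the other. This is (III).
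\end{proof}

\end{document}
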